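\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Marcinkiewicz theorem for monotone cumulants]{The Marcinkiewicz theorem\\ for monotone cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random variable with finitely many non-zero cumulants is Gaussian. This theorem of Marcinkiewicz is known to extend to non-commuting variables for tensor cumulants. It is elementary for boolean cumulants and false for free cumulants. We settle the case of monotone cumulants, the remaining one among the natural notions of independence. If the joint monotone cumulants of a finite family of selfadjoint variables vanish beyond some order, or merely decay faster than every geometric sequence, then they vanish beyond order two. Neither commutativity nor traciality is assumed, and the rate of decay is optimal. The proof compares the singularities of a matrix flow at its initial and terminal times with the resolvent bounds that follow from positivity. As an application we obtain a criterion for convergence to monotone Gaussian families that involves no condition on cumulants of intermediate order.
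\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The cumulants $\kappa_r$ of a real random variable $X$ are the coefficients in the expansion
$$
	\log \mathbb E\big[\mathrm e^{\mathrm i tX}\big]=\sum_{r\ge 1}\kappa_r\frac{(\mathrm i t)^r}{r!}.
$$
Algebraically they are free parameters, but positivity constrains them severely. Marcinkiewicz \cite{marcinkiewicz} proved that the series cannot be a polynomial of degree three or more. Ostrovskii, answering a question of Linnik, showed that $|\kappa_r|^{1/r}\to0$ already forces $X$ to be Gaussian; see \cite{linnikostrovskii}. These results are behind several characterisations of the normal law. They also explain why an expansion in cumulants cannot be truncated beyond the second order without losing positivity.

In non-commutative probability the same question arises for each of the five natural notions of independence classified by Muraki \cite{muraki_03}: tensor, free, boolean, monotone and anti-monotone. For tensor cumulants, the Marcinkiewicz theorem was proved by Robinson \cite{robinson} for quantum fields, and by Baumann and Hegerfeldt \cite{baumannhegerfeldt} for arbitrary families of operators. For boolean cumulants it is immediate from their operator model (Remark \ref{rmk:boolean}). For free cumulants it fails. Indeed, Bercovici and Voiculescu \cite{bercovicivoiculescu} showed that small real perturbations of finitely many free cumulants of the semicircle law still define probability measures, and Chistyakov and G\"otze \cite{chistyakovgoetze} described the admissible perturbations. Lehner \cite{lehner} studied the role of the property in general exchangeability systems, a framework that does not include monotone independence.

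This leaves the monotone cumulants of Hasebe and Saigo \cite{hasebesaigo_a,hasebesaigo_b}, which are also the cumulants of anti-monotone independence. To our knowledge the answer was not known for them, even for a single variable. The neighbouring cases give no indication, since monotone cumulants are sums over non-crossing partitions with weights lying between the boolean and the free ones.

We prove that the Marcinkiewicz theorem holds for monotone cumulants, for any number of non-commuting variables and under the weaker hypothesis of Linnik and Ostrovskii. More precisely, if the joint monotone cumulants of order $r$ of a state are bounded by $M_r$ and $M_r^{1/r}\to0$, then all joint cumulants of order at least three vanish (Theorem \ref{thm:main}). In particular, a centred law of variance one with finitely many non-zero monotone cumulants is the arcsine law. Free independence is therefore the only natural independence for which the Marcinkiewicz theorem fails.

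The multivariate statement is not a formal consequence of the univariate one. Linear combinations of the variables only detect the fully symmetrised cumulants, and most of the work consists in removing the other symmetry types. We use the fact that monotone cumulants define a vector field on invertible matrices, whose time-one map is the reciprocal Cauchy transform of the state. Nothing is known about positivity at intermediate times, but the time-one map preserves the vector field. The resulting functional equation can be tested in two regimes. In the first, the trajectory starts close to the singular point of the vector field, and we use triangular matrices with eigenvalues on both sides of the real axis. In the second, the trajectory ends close to the singular point, and we use Hermitian matrices. The constraints obtained in the two regimes are compatible only for Gaussian states.

Several ingredients come from earlier work. The relation between boolean and monotone cumulants is due to Arizmendi, Hasebe, Lehner and Vargas \cite{ahlv}. We need it as an integral of adjoint actions along a one-parameter group, a form that goes back to Ebrahimi-Fard and Patras \cite{efp_18,efp_19}. In one variable our functional equation is Julia's equation from iteration theory \cite{kcg}. Matricial flows for monotone convolution were studied by Anshelevich and Williams \cite{anshelevichwilliams}, and evaluation on triangular matrices is a standard device in non-commutative function theory \cite{kvv}.

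\smallskip

Here is the plan of the article. Section \ref{sec:cumulants} recalls monotone and boolean cumulants and states the main theorem. Section \ref{sec:flows} introduces the matrix flow and its functional equation. The case of one variable is treated in Section \ref{sec:one}. Sections \ref{sec:initial} and \ref{sec:terminal} study the two regimes described above, and Section \ref{sec:end} combines them to finish the proof. Section \ref{sec:applications} discusses optimality and the application to limit theorems.

\smallskip

We write $\C^+$ for the open upper half-plane, $M_n$ for the complex $n\times n$ matrices, and $E_{ij}$ for the matrix units. A vector $\xi$ in a Hilbert space is identified with an operator defined on $\C$, so that $\xi^*\eta$ is a scalar product. The letters $c$ and $C$ denote positive constants that may change from line to line.


\section{Monotone and boolean cumulants}
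\label{sec:cumulants}

Let $\cP=\C\langle X_1,\dots,X_k\rangle$ be the free $*$-algebra on selfadjoint generators. We write $V$ for the complex span of the generators and $V_\R$ for their real span. A \emph{word} is a product $w=v_1\cdots v_r$ of elements of $V$, and $|w|=r$ is its length. It is a \emph{basic word} if its letters are generators. A \emph{functional} is a linear form on $\cP$. A \emph{state} is a functional $\mu$ with $\mu(1)=1$ and $\mu(p^*p)\ge0$ for all $p\in\cP$. States are thus the joint distributions of $k$-tuples of selfadjoint variables in $*$-probability spaces.

A functional $f$ has a generating series $\widehat f=\sum f(X_{i_1}\cdots X_{i_r})\,x_{i_1}\cdots x_{i_r}$ in non-commuting indeterminates, the empty word being included. For a functional $\nu$ with $\nu(1)=1$, define $f*\nu$ by
\begin{equation}
\label{conv}
	\widehat{f*\nu}=\sum_{r\ge0}\ \sum_{i_1,\dots,i_r} f(X_{i_1}\cdots X_{i_r})\,
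	\widehat\nu\, x_{i_1}\widehat\nu\cdots x_{i_r}\widehat\nu .
\end{equation}
On unital functionals, $*$ is the monotone convolution \cite{hasebesaigo_b}. It is a group law, whose unit $e$ vanishes on all non-empty words.

\begin{defn}[\cite{hasebesaigo_b}]
Let $\mu$ be a unital functional. Its \emph{monotone cumulants} are the values of the unique functional $h$ with $h(1)=0$ such that the solution of
\begin{equation}
\label{ode}
	\frac{d}{dt}\mu_t=h*\mu_t,\qquad \mu_0=e,
\end{equation}
satisfies $\mu_1=\mu$. A state is \emph{monotone Gaussian} if $h(w)=0$ whenever $|w|\ge3$.
\end{defn}

Recall from \cite{hasebesaigo_b} that $\mu_s*\mu_t=\mu_{s+t}$, and that
\begin{equation}
\label{momcum}
	\mu_t(w)=\sum_{\pi\in NC(|w|)}\frac{o(\pi)}{|\pi|!}\,t^{|\pi|}\,h_\pi(w).
\end{equation}
Here $NC(r)$ is the set of non-crossing partitions of $\{1,\dots,r\}$, and $h_\pi(w)$ is the product of the values of $h$ on the subwords given by the blocks. The integer $o(\pi)\le|\pi|!$ counts the linear orders on the blocks that are compatible with nesting. In particular, $h(v)=\mu(v)$ and $h(uv)=\mu(uv)-\mu(u)\mu(v)$ for $u,v\in V$. If $\mu$ is a state, then $h(w^*)=\overline{h(w)}$. The functionals $\mu_t$ need not be states.

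\begin{thm}
\label{thm:main}
Let $\mu$ be a state on $\cP$ with monotone cumulants $h$. Assume that
\begin{equation}
\label{decay}
	\lim_{r\to\infty}\ \max_{i_1,\dots,i_r}|h(X_{i_1}\cdots X_{i_r})|^{1/r}=0 .
\end{equation}
Then $\mu$ is monotone Gaussian. This applies in particular if $h(w)=0$ for all sufficiently long words $w$.
\end{thm}

The proof will be completed in Section \ref{sec:end}. Until then, $\mu$ is a state satisfying \eqref{decay}. This condition does not depend on the choice of the basis $X_1,\dots,X_k$ of $V_\R$.

Since $|NC(r)|\le 4^r$, formula \eqref{momcum} gives $|\mu_t(w)|\le C^{|w|}$ for basic words $w$ and $|t|\le2$. H\"older's inequality gives
$$
	\mu(p^*X_i^2p)\le\mu(p^*p)^{1-1/r}\mu(p^*X_i^{2r}p)^{1/r},
$$
and letting $r\to\infty$ shows that the generators act by bounded operators in the GNS representation of $\mu$. Decompose the GNS space as $\C\Omega\oplus\cH$, where $\Omega$ is the cyclic vector. An element $v\in V$ then acts as
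$$
	\begin{pmatrix}\mu(v)&\xi_{v^*}^*\\ \xi_v&T_v\end{pmatrix},
$$
where $\xi_v\in\cH$ and $T_v\in B(\cH)$ depend linearly on $v$. We have $T_v^*=T_{v^*}$ and $\|\xi_v\|^2=h(v^*v)$.

The \emph{boolean cumulants} $\beta$ of $\mu$ are defined by $\widehat\beta=1-\widehat\mu^{\,-1}$. Splitting a vacuum expectation according to the returns to $\C\Omega$ gives their usual operator model \cite{anshelevich}:
\begin{equation}
\label{boolmodel}
	\beta(v)=\mu(v),\qquad
	\beta(u\,v_1\cdots v_r\,v)=\xi_{u^*}^*T_{v_1}\cdots T_{v_r}\xi_v\quad(r\ge0).
\end{equation}

\begin{rmk}
\label{rmk:boolean}
{\rm For $X\in V_\R$ we have $\beta(v^*X^{2r}v)=\|T_X^r\xi_v\|^2$. If this vanishes for large $r$, then $T_X\xi_v=0$, because $T_X$ is selfadjoint. This proves the Marcinkiewicz theorem for boolean cumulants. In the monotone case no such model is available for $h$.}
\end{rmk}

For a functional $f$ and $u,v\in V$, let $f_{u,v}$ be the functional $w\mapsto f(uwv)$. The next lemma is the formula of \cite{efp_19} for boolean cumulants as an integral of shuffle adjoint actions, written out on words; see also \cite{ahlv} and \cite[Lemma 3.2]{nica}. We include the short proof.

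\begin{lem}
\label{lem:integral}
For $u,v\in V$ we have $\displaystyle\beta_{u,v}=\int_0^1h_{u,v}*\mu_t\,dt$.
\end{lem}

\begin{proof}
Let $\beta_t$ denote the boolean cumulants of $\mu_t$. By \eqref{conv} and \eqref{ode},
$$
	\frac{d}{dt}\widehat\beta_t
	=\widehat\mu_t^{\,-1}\Big(\frac{d}{dt}\widehat\mu_t\Big)\widehat\mu_t^{\,-1}
	=\sum_{r\ge1}\sum_{i_1,\dots,i_r}h(X_{i_1}\cdots X_{i_r})\,
	x_{i_1}\widehat\mu_t\,x_{i_2}\cdots\widehat\mu_t\,x_{i_r}.
$$
Integrate from $0$ to $1$, and compare the monomials of length at least two with given first and last letters.
\end{proof}

If all the vectors $\xi_v$ vanish, then $\beta_{u,v}=0$. Lemma \ref{lem:integral} and induction on the length then give $h_{u,v}=0$, so Theorem \ref{thm:main} holds. We exclude this case from now on. Call $X\in V_\R$ \emph{non-degenerate} if $h(X^2)>0$. The non-degenerate elements form the complement of a proper subspace, hence a dense subset of $V_\R$.


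\section{Matrix flows and Julia's equation}
\label{sec:flows}

Fix $n\ge1$ and an element $b=\sum_ib_i\otimes X_i$ of $M_n\otimes V$. For a functional $f$ and an invertible $Z\in M_n$, set
$$
	f^\sharp(Z):=\sum_{r\ge0}\ \sum_{i_1,\dots,i_r}f(X_{i_1}\cdots X_{i_r})\,
	Z^{-1}b_{i_1}Z^{-1}\cdots b_{i_r}Z^{-1}.
$$
The dependence on $b$ is left implicit. If $f$ grows at most exponentially, the series converges \emph{near infinity}, by which we mean for $\|Z^{-1}\|$ small enough. In that region \eqref{conv} reads $(f*\nu)^\sharp(Z)=f^\sharp\big(\nu^\sharp(Z)^{-1}\big)$.

By \eqref{decay}, the functions $L_{u,v}:=(h_{u,v})^\sharp$ and
\begin{equation}
\label{defA}
	A(Z):=-Zh^\sharp(Z)Z=-\sum_ih(X_i)b_i-\sum_{i,j}b_i\,L_{X_i,X_j}(Z)\,b_j
\end{equation}
are entire in $(Z^{-1},b)$. For $Z$ near infinity put $F_t(Z):=\mu_t^\sharp(Z)^{-1}$. Equation \eqref{ode} becomes
$$
	\frac{d}{dt}F_t(Z)=A(F_t(Z)),\qquad F_0(Z)=Z .
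$$
Thus $F_t$ is the flow of the vector field $A$. We use the same notation for this flow wherever it exists in $GL_n(\C)$.

On the side of operators, put
$$
	T(b):=\sum_ib_i\otimes T_{X_i},\qquad
	\xi(b):=\sum_ib_i\otimes\xi_{X_i},\qquad
	b^*:=\sum_ib_i^*\otimes X_i .
$$
We abbreviate $I\otimes\xi_v$ to $\xi_v$, and we identify a matrix $Z$ with $Z\otimes1$. Whenever $R=R(Z):=(Z-T(b))^{-1}$ exists, define
\begin{equation}
\label{defF}
	K_{u,v}(Z):=\xi_{u^*}^*R\,\xi_v,\qquad
	F(Z):=Z-\sum_ih(X_i)b_i-\xi(b^*)^*R\,\xi(b).
\end{equation}
Near infinity, \eqref{boolmodel} gives $K_{u,v}=(\beta_{u,v})^\sharp$ and $F=F_1$.

\begin{prop}
\label{prop:julia}
For $Z$ near infinity and $u,v\in V$, we have
\begin{align}
	K_{u,v}(Z)&=\int_0^1L_{u,v}(F_t(Z))\,dt, \label{J0}\\
	L_{u,v}(Z)&=L_{u,v}(F(Z))+\xi_{u^*}^*R\,A(Z)\,R\,\xi_v, \label{J1}\\
	A(F(Z))&=A(Z)+\xi(b^*)^*R\,A(Z)\,R\,\xi(b). \label{J2}
\end{align}
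\end{prop}

\begin{proof}
The first identity restates Lemma \ref{lem:integral}. Replace $Z$ by $F_s(Z)$ in it and differentiate at $s=0$. The right-hand side gives $L_{u,v}(F(Z))-L_{u,v}(Z)$, and the left-hand side gives $-\xi_{u^*}^*RA(Z)R\,\xi_v$. This is \eqref{J1}. Substituting \eqref{J1} in \eqref{defA} yields \eqref{J2}.
\end{proof}

The right-hand side of \eqref{J2} is the derivative of $F$ in the direction $A(Z)$, so \eqref{J2} is a matrix form of Julia's equation. Notice that \eqref{J1} and \eqref{J2} do not involve intermediate times. They can therefore be continued analytically to regions where we have no control of the flow.


\section{The case of one variable}
\label{sec:one}

Fix a non-degenerate $X\in V_\R$, and write $m:=h(X)$ and $\sigma^2:=h(X^2)>0$. In this section $n=1$ and $b=X$. For $v\in V$, let $\tau_v$ be the spectral measure of $T_X$ in the vector $\xi_v$. Then
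$$
	F(z)=z-m-\int\frac{d\tau_X(s)}{z-s},\qquad
	A(z)=-f(1/z),\qquad f(\omega):=\sum_{r\ge1}h(X^r)\,\omega^{r-1}.
$$
The measure $\tau_X$ has compact support and mass $\sigma^2$. The function $f$ is entire and non-constant, with real coefficients. On $\C^+$ we have
\begin{equation}
\label{scalarjulia}
	\im F(z)=\Big(1+\int\frac{d\tau_X(s)}{|z-s|^2}\Big)\im z,\qquad
	A(F(z))=F'(z)A(z),
\end{equation}
the second identity being the analytic continuation of \eqref{J2}.

\begin{lem}
\label{lem:zeros}
Counted with multiplicity, $f$ has at most one zero in $\C$. If it exists, this zero is real.
\end{lem}

\begin{proof}
Suppose that $A(\zeta)=0$ with $\zeta\in\C^+$. By \eqref{scalarjulia}, the iterates of $\zeta$ under $F$ are zeros of $A$ with strictly increasing imaginary parts. Then $f$ has infinitely many zeros in a bounded set, which is impossible. By symmetry, all zeros of $f$ are real.

Now let $x_1>0$ be any positive zero of $A$. Since $x_1$ is stationary and $A$ is bounded on $[x_1,\infty)$, the flow preserves this half-line and exists on it for all positive times. Hence $F_1$ is holomorphic in a neighbourhood of $[x_1,\infty)$, is real at real points, and agrees with $F$ near infinity. By Stieltjes inversion, the support of $\tau_X$ lies strictly to the left of $x_1$. On $[x_1,\infty)$, the function
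$$
	F(x)-x=-m-\int\frac{d\tau_X(s)}{x-s}
$$
is strictly increasing with limit $-m$, and it vanishes at every zero of $A$. So $m<0$, and $A$ has no zero larger than $x_1$. Moreover $\mathrm e^{A'(x_1)}=F'(x_1)>1$, so the zero is simple.

We have shown that $A$ has at most one positive zero, that it is simple, and that it can occur only if $m<0$. Replacing $X$ by $-X$ gives the same statement for negative zeros, with $m>0$. Finally $f(0)=m$ and $f'(0)=\sigma^2$. So $f$ vanishes at the origin only if $m=0$, and then to order one.
\end{proof}

The following standard lemma will be used twice.

\begin{lem}
\label{lem:growth}
Let $p$ be an entire function on $\C^l$. Assume that there are $C,N,\delta>0$ such that
$$
	|p(1/z_1,\dots,1/z_l)|\le C\big(\min_j|\im z_j|\big)^{-N}
$$
for all non-real $z_j$ with $|z_j|<\delta$. Then $p$ is a polynomial.
\end{lem}

\begin{proof}
For large $\rho$, on the torus $\omega_j=\rho\,\mathrm e^{\mathrm i\theta_j}$ we have
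$$
	\log^+|p(\omega)|\le C+N\log\rho+N\sum_j\log\frac1{|\sin\theta_j|}.
$$
So the mean of $\log^+|p|$ over this torus is $O(\log\rho)$. Since $\log^+|p|$ is subharmonic in each variable, its supremum on the polydisc of radius $\rho/2$ is at most $3^l$ times this mean. Hence $p$ has polynomial growth.
\end{proof}

\begin{prop}
\label{prop:one}
We have $h(X^r)=0$ for $r\ge3$, that is, $A(z)=-m-\sigma^2/z$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zeros} we can write $f=\ell g$, where $\ell$ is a non-zero real polynomial of degree at most one and $g$ is entire without zeros. For $|\omega|\le1$ this gives $|f(\omega)|\ge c\,|\im\omega|$.

Let $z\in\C^+$ with $|z|<1$, and put $y=\im z$. As long as the orbit of $z$ under $F$ stays in the unit disc, each step multiplies its imaginary part by at least $1+\sigma^2/(1+\|T_X\|)^2$. So there is a first iterate $\zeta=F^{\circ j}(z)$ with $|\zeta|\ge1$. It satisfies $\im\zeta\ge y$ and $|\zeta|\le1+|m|+\sigma^2/y\le C/y$. Therefore
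$$
	|A(\zeta)|\ge c\,\frac{\im\zeta}{|\zeta|^2}\ge c\,y^3,\qquad
	|(F^{\circ j})'(z)|\le\frac{\im\zeta}{y}\le\frac C{y^2},
$$
where the second estimate is the Schwarz--Pick lemma. The constants do not depend on $j$. Iterating \eqref{scalarjulia} gives $A(\zeta)=(F^{\circ j})'(z)A(z)$, and so $|A(z)|\ge c\,y^5$.

It follows that $|1/g(1/z)|=|\ell(1/z)|/|A(z)|\le C|\im z|^{-6}$ for all non-real $z$ in the unit disc. By Lemma \ref{lem:growth}, $1/g$ is a polynomial. It has no zeros, so it is constant.
\end{proof}

We shall need the behaviour of $F$ at the origin. Write
$$
	\Delta(z,z'):=\frac{F(z)-F(z')}{z-z'}=1+\int\frac{d\tau_X(s)}{(z-s)(z'-s)},
$$
with $\Delta(z,z)=F'(z)$.

\begin{lem}
\label{lem:arcsine}
There are $c,C>0$ and $\delta\in(0,1)$ such that the following hold for all non-real $z,z'$ of modulus less than $\delta$:
\begin{enumerate}[i)]
\item $c\le|\im F(z)|\le|F(z)|\le C$;
\item $\|(z-T_X)^{-1}\xi_X\|^2\le C/|\im z|$;
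\item $|\Delta(z,z')|\ge c\min(|\im z|,|\im z'|)$;
\item $|\Delta(z,z')|\ge c/|z-z'|$ if $z$ and $z'$ lie on opposite sides of $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:one}, the flow satisfies
\begin{equation}
\label{imflow}
	\frac{d}{dt}\log|\im F_t(z)|=\frac{\sigma^2}{|F_t(z)|^2}.
\end{equation}
Hence it exists for all $t\ge0$ on each open half-plane, and $F_1=F$ there.

Near the origin, write
$$
	\int_0^z\frac{\zeta\,d\zeta}{\sigma^2+m\zeta}=\frac12\psi(z)^2,
$$
where $\psi$ is conformal, real on the real axis, and $\psi'(0)=1/\sigma$. For small $t>0$ and small $z\in\C^+$ we then have $F_t(z)=\psi^{-1}\big(\sqrt{\psi(z)^2-2t}\,\big)$, the root being taken in $\C^+$. As $z\to0$, this tends to $\psi^{-1}(\mathrm i\sqrt{2t})\in\C^+$. So $F=F_{1-t}\circ F_t$ has a limit in $\C^+$ as $z\to0$ in $\C^+$. This proves i), and iv) follows from i). Assertion ii) also follows from i), since $\|(z-T_X)^{-1}\xi_X\|^2=\im F(z)/\im z-1$.

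For iii), the divided difference $\Delta_t$ of $F_t$ satisfies
$$
	\frac{d}{dt}\Delta_t=\frac{\sigma^2}{F_t(z)F_t(z')}\,\Delta_t,\qquad\Delta_0=1 .
$$
Using $2/|F_t(z)F_t(z')|\le|F_t(z)|^{-2}+|F_t(z')|^{-2}$ and \eqref{imflow}, we get
$$
	|\Delta(z,z')|^2\ge\frac{|\im z|\,|\im z'|}{|\im F(z)|\,|\im F(z')|}.
$$
It remains to apply i).
\end{proof}


\section{Triangular matrices and the initial time}
\label{sec:initial}

We keep $X$ and $\delta$ as above. Fix $d\ge0$ and $Y_1,\dots,Y_d\in V$. Given non-real $z_0,\dots,z_d$ of modulus less than $\delta$, put
\begin{equation}
\label{triangular}
	y:=\min_j|\im z_j|,\qquad
	Z:=\sum_{j=0}^dz_jE_{jj},\qquad
	b:=I\otimes X+y\sum_{j=1}^dE_{j-1,j}\otimes Y_j .
\end{equation}
The operator $Z-T(b)$ is upper triangular with invertible diagonal entries. The matrix $F(Z)$ is upper triangular, and its diagonal entries are the non-zero scalars $F(z_j)$.

Identities \eqref{J1} and \eqref{J2} hold for the data \eqref{triangular}. Indeed, if $b$ is kept fixed, both sides are holomorphic in $(z_0,\dots,z_d)$ on each product of open half-planes, and each such product contains points near infinity.

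In this section the constants may depend on $\mu$, $X$ and the $Y_j$, but not on the $z_j$.

\begin{lem}
\label{lem:bounds}
Let $R_0:=(Z-I\otimes T_X)^{-1}$. For $v\in V$ we have
$$
	\|R\,\xi_v\|+\|\xi_v^*R\|\le C\|R_0\,\xi_v\|,\qquad
	\|R\,\xi(b)\|+\|\xi(b^*)^*R\|\le Cy^{-1/2}.
$$
Moreover, $A(F(Z))$ and $L_{v^*,v}(F(Z))$ are bounded uniformly in the $z_j$.
\end{lem}

\begin{proof}
Put $N:=y\sum_jE_{j-1,j}\otimes T_{Y_j}$. Then $\|N\|\le Cy$ and $\|R_0\|\le1/y$, and
$$
	R=\sum_{j=0}^d(R_0N)^jR_0=R_0\sum_{j=0}^d(NR_0)^j .
$$
Since $R_0$ is normal, this gives the first estimate. The operators $\xi(b)$ and $\xi(b^*)$ differ from $\xi_X$ by $O(y)$. So the second estimate follows from Lemma \ref{lem:arcsine}\,ii), and it also holds with $R_0$ in place of $R$.

Next, write
$$
	\xi(b^*)^*R\,\xi(b)=\xi(b^*)^*R_0\,\xi(b)+\xi(b^*)^*R_0NR\,\xi(b).
$$
The last term is $O(y^{-1/2}\cdot y\cdot y^{-1/2})=O(1)$. The first term on the right differs by $O(1)$ from $\xi_X^*R_0\xi_X$, which is diagonal with bounded entries $z_j-m-F(z_j)$. Hence $F(Z)$ is bounded. It is triangular, and its diagonal is bounded away from zero by Lemma \ref{lem:arcsine}\,i). So $F(Z)^{-1}$ is bounded too. The last assertion follows, because $A$ and $L_{v^*,v}$ are entire in $(Z^{-1},b)$.
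\end{proof}

The matrix $A(Z)$ is upper triangular, with diagonal entries $-m-\sigma^2/z_j$. For $i<j$, expanding \eqref{defA} gives
\begin{equation}
\label{entries}
	A(Z)_{ij}=-y^{j-i}\sum_{a_i,\dots,a_j\ge0}
	h\big(X^{a_i}Y_{i+1}X^{a_{i+1}}\cdots Y_jX^{a_j}\big)\,
	z_i^{-a_i}z_j^{-a_j}\prod_{i<l<j}z_l^{-a_l-1}.
\end{equation}
A term of the sum has degree $a_i+\dots+a_j+j-i-1$ in the variables $1/z_l$, and $|z_l|\ge y$. So if only terms with $a_i+\dots+a_j\le2$ occur, then $|A(Z)_{ij}|\le C/y$.

\begin{prop}
\label{prop:three}
For all $d\ge0$ and $Y_1,\dots,Y_d\in V$,
$$
	h\big(X^{a_0}Y_1X^{a_1}\cdots Y_dX^{a_d}\big)=0\qquad\text{whenever }a_0+\dots+a_d\ge3 .
$$
Consequently $\|A(Z)\|\le C/y$ for the data \eqref{triangular}.
\end{prop}

\begin{proof}
We argue by induction on $d$. The case $d=0$ is Proposition \ref{prop:one}. Let $d\ge1$, and separate the corner entry:
$$
	A(Z)=A^\circ-y^d\,p(1/z_0,\dots,1/z_d)\,E_{0d}.
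$$
Here $p$ is the entire function defined by the sum in \eqref{entries} with $(i,j)=(0,d)$. By the induction hypothesis, $\|A^\circ\|\le C/y$.

Since all the factors are upper triangular, the $(0,d)$ entry of $\xi(b^*)^*RE_{0d}R\,\xi(b)$ is
$$
	\xi_X^*(z_0-T_X)^{-1}(z_d-T_X)^{-1}\xi_X=\Delta(z_0,z_d)-1 .
$$
The $(0,d)$ entry of \eqref{J2} therefore reads
$$
	y^d\,p(1/z_0,\dots,1/z_d)\,\Delta(z_0,z_d)
	=\big(\xi(b^*)^*RA^\circ R\,\xi(b)-A(F(Z))\big)_{0d}.
$$
By Lemma \ref{lem:bounds}, we obtain
\begin{equation}
\label{corner}
	|p(1/z_0,\dots,1/z_d)|\,|\Delta(z_0,z_d)|\le Cy^{-d-2}.
\end{equation}
Lemma \ref{lem:arcsine}\,iii) and Lemma \ref{lem:growth} now show that $p$ is a polynomial.

To bound its degree, fix non-real $\zeta_0,\dots,\zeta_d$ with $\im\zeta_0>0>\im\zeta_d$, and take $z_j=\varepsilon\zeta_j$. By \eqref{corner} and Lemma \ref{lem:arcsine}\,iv),
$$
	p\big(1/(\varepsilon\zeta_0),\dots,1/(\varepsilon\zeta_d)\big)=O(\varepsilon^{-d-1})
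	\qquad(\varepsilon\downarrow0).
$$
So the homogeneous components of $p$ of degree larger than $d+1$ vanish on a non-empty open set, hence identically. Distinct tuples $(a_0,\dots,a_d)$ give distinct monomials of $p$, of degree $a_0+\dots+a_d+d-1$. The assertion follows.
\end{proof}

By density, the vanishing in Proposition \ref{prop:three} holds for every $X\in V_\R$. In a basic word of length greater than $2k$, some generator occurs three times. Hence we have

\begin{cor}
\label{cor:finite}
The functional $h$ vanishes on all words of length greater than $2k$.
\end{cor}


\section{Hermitian matrices and the terminal time}
\label{sec:terminal}

Let $X$ be non-degenerate, and choose the basis of $V_\R$ so that $X_1=X$. Fix $v\in V$, and write $L:=L_{v^*,v}$ and $K:=K_{v^*,v}$. Given Hermitian matrices $D\ge I$ and $S_2,\dots,S_k$ in $M_n$, put $S_1:=I$. For $a\ge0$, define
$$
	q_a(D;S):=\sum h(v^*X_{i_1}\cdots X_{i_r}v)\,D^{-1}S_{i_1}D^{-1}\cdots S_{i_r}D^{-1},
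$$
where the sum runs over the basic words $X_{i_1}\cdots X_{i_r}$ that contain $X_1$ exactly $a$ times. The sum is finite by Corollary \ref{cor:finite}. It is Hermitian, and it vanishes for $a\ge3$ by Proposition \ref{prop:three}. We now take
\begin{equation}
\label{hermitian}
	b:=I\otimes X_1+\varepsilon\sum_{j=2}^kS_j\otimes X_j,\qquad\varepsilon>0 .
\end{equation}
Counting powers of $\varepsilon$ gives
$$
	L(\varepsilon D)=\varepsilon^{-1}q_0(D;S)+\varepsilon^{-2}q_1(D;S)+\varepsilon^{-3}q_2(D;S).
$$

\begin{prop}
\label{prop:edge}
There is $\gamma>0$ with the following property. If $D\ge I$ and $\|S_j\|\le\gamma$ for $2\le j\le k$, then $L(\varepsilon D)$ is bounded from below as $\varepsilon\downarrow0$. In particular $q_2(D;S)\ge0$, and if $q_2(D;S)=0$, then $q_1(D;S)\ge0$.
\end{prop}

The proof is split into two lemmas. The first constructs a trajectory that ends at $\varepsilon D$, and the second applies positivity at its starting point. Let $x_*>0$ be the number defined by
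$$
	\int_0^{x_*}\frac{x\,dx}{\sigma^2+mx}=1,\qquad \sigma^2+mx_*>0 .
$$
It exists for every sign of $m$: when $m<0$, the integral diverges at $\sigma^2/|m|$.

\begin{lem}
\label{lem:backward}
There is $\gamma>0$ such that the following holds whenever $D\ge I$ and $\|S_j\|\le\gamma$ for $2\le j\le k$. For small $\varepsilon$ and every $s\ge0$, the flow of $A$ starting from $\varepsilon D+sI$ exists on the time interval $[-1,0]$ and consists of positive definite matrices. Its endpoint $Z_s:=F_{-1}(\varepsilon D+sI)$ satisfies $\|Z_s^{-1}\|\to0$ as $s\to\infty$. Moreover, $Z_0\to x_*I$ as $\varepsilon\downarrow0$.
\end{lem}

\begin{proof}
Write $-A(U)=mI+\sigma^2U^{-1}+B(U)$, where $B$ collects the basic words containing a generator other than $X_1$. The map $B$ sends invertible Hermitian matrices to Hermitian matrices.

Suppose that $\gamma\le1/2$ and that $U$ is Hermitian with least eigenvalue $\lambda\ge\varepsilon/2$. Consider a word with $a$ letters $X_1$ and $r\ge1$ other letters. Its contribution to $B(U)$ has norm at most the modulus of its cumulant multiplied by
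$$
	(\varepsilon\gamma)^r\lambda^{1-r-a}\le\varepsilon\gamma\lambda^{-a}.
$$
Only $a\le2$ occurs, by Proposition \ref{prop:three}. So, with $C_0$ the finite sum of the $|h(w)|$ over all basic words,
\begin{equation}
\label{remainder}
	\|B(U)\|\le C_0\,\varepsilon\gamma\,(1+\lambda^{-2}).
\end{equation}
Fix $\gamma\le1/2$ with $2C_0\gamma\le\sigma^2/4$, and $\lambda_0\in(0,1]$ with $|m|+C_0\le\sigma^2/(4\lambda_0)$. Assume $\varepsilon\le\lambda_0$.

Let $U(t)$ solve $U'=-A(U)$ with $U(0)=\varepsilon D+sI$. Its least and largest eigenvalues $\lambda(t)$ and $\Lambda(t)$ are locally Lipschitz. Testing the equation on the corresponding eigenvectors gives, for almost every $t$,
\begin{equation}
\label{eigen}
	\lambda'\ge m+\frac{\sigma^2}\lambda-\|B(U)\|,\qquad
	\Lambda'\le m+\frac{\sigma^2}\Lambda+\|B(U)\|.
\end{equation}
By \eqref{remainder} and the choice of constants, $\lambda'\ge\sigma^2/(2\lambda)$ whenever $\varepsilon/2\le\lambda\le\lambda_0$. Since $\lambda(0)\ge\varepsilon$, it follows that
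\begin{equation}
\label{lower}
	\lambda(t)^2\ge\min\big(\lambda_0^2,\ \varepsilon^2+\sigma^2t\big).
\end{equation}
For fixed $\varepsilon$, the field $A$ is bounded on $\{U\ge\varepsilon I\}$. So the solution exists on $[0,1]$, and $Z_s=sI+O(1)$ as $s\to\infty$.

Now take $s=0$. From \eqref{remainder} and \eqref{lower},
$$
	\int_0^1\|B(U(t))\|\,dt=O\big(\varepsilon\log(1/\varepsilon)\big).
$$
Let $x(t)$ solve $x'=m+\sigma^2/x$ with $x(0)=\varepsilon$. The right-hand side of this equation is decreasing in $x>0$. So by \eqref{eigen}, the derivatives of $(\Lambda-x)^+$ and $(x-\lambda)^+$ are at most $\|B(U)\|$ almost everywhere. Therefore
$$
	\|Z_0-x(1)I\|\le\varepsilon\|D\|+\int_0^1\|B(U(t))\|\,dt .
$$
As $\varepsilon\downarrow0$, the right-hand side tends to $0$ and $x(1)$ tends to $x_*$.
\end{proof}

\begin{lem}
\label{lem:monotone}
In the situation of Lemma \ref{lem:backward}, we have $L(\varepsilon D)\ge L(Z_0)$ for all sufficiently small $\varepsilon$.
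\end{lem}

\begin{proof}
By Lemma \ref{lem:backward} and \eqref{remainder}, the matrix $P:=-A(Z_0)$ tends to $(m+\sigma^2/x_*)I$. Fix $\varepsilon$ so small that $P$ is positive definite.

Let $\mathcal O\subset GL_n(\C)$ be the open set of matrices whose forward trajectory exists on $[0,1]$. The function
$$
	\widetilde K(Z):=\int_0^1L(F_t(Z))\,dt
$$
is holomorphic on $\mathcal O$ and Hermitian at Hermitian points. By \eqref{J0}, it agrees with $K$ near infinity. On the other hand, $T(b)$ is selfadjoint. So $K(Z)=\xi_v^*(Z-T(b))^{-1}\xi_v$ is holomorphic on the convex open set $\mathbb H:=\{Z:\im Z>0\}$, and $\im K\le0$ there.

The path $s\mapsto Z_s$ consists of Hermitian matrices, lies in $\mathcal O$, and joins $Z_0$ to a point near infinity. Cover it, up to such a point, by a finite chain of open balls in $\mathcal O$ centred on the path, consecutive balls having a point of the path in common. Each ball meets $\mathbb H$ in a convex set, and consecutive balls overlap inside $\mathbb H$. By the identity theorem, $\widetilde K=K$ on the part of $\mathbb H$ close to $Z_0$.

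Consequently $\im\widetilde K(Z_0+\mathrm i\eta P)\le0$ for small $\eta>0$. Dividing by $\eta$ and letting $\eta\downarrow0$ shows that the derivative of $\widetilde K$ at $Z_0$ in the direction $P$ is negative semidefinite. Since $P=-A(Z_0)$, this says that
$$
	0\le\frac{d}{dt}\Big|_{t=0}\widetilde K(F_t(Z_0))=L(F_1(Z_0))-L(Z_0).
$$
Finally, $F_1(Z_0)=\varepsilon D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
As $\varepsilon\downarrow0$, the element $b$ stays bounded and $Z_0\to x_*I$. So $L(Z_0)$ stays bounded, and Lemma \ref{lem:monotone} gives the first assertion. The others follow on multiplying by $\varepsilon^3$ and by $\varepsilon^2$.
\end{proof}


\section{Vanishing of the higher cumulants}
\label{sec:end}

We now confront the two regimes. In the next two lemmas, $X$ is non-degenerate and $v\in V$ is arbitrary.

\begin{lem}
\label{lem:noatom}
We have $h(v^*Xv)=h(v^*X^2v)=0$ and $\tau_v(\{0\})=0$.
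\end{lem}

\begin{proof}
Take $n=1$ and $b=X$. By Proposition \ref{prop:three},
$$
	L_{v^*,v}(z)=\frac{h(v^*v)}z+\frac{h(v^*Xv)}{z^2}+\frac{h(v^*X^2v)}{z^3}.
$$
Identity \eqref{J1} reads
$$
	L_{v^*,v}(z)=L_{v^*,v}(F(z))-\Big(m+\frac{\sigma^2}z\Big)\int\frac{d\tau_v(s)}{(z-s)^2}.
$$
Multiply by $z^3$ and let $z\to0$ along the positive imaginary axis. The term $L_{v^*,v}(F(z))$ stays bounded, so dominated convergence gives
$$
	h(v^*X^2v)=-\sigma^2\,\tau_v(\{0\})\le0 .
$$
On the other hand, Proposition \ref{prop:edge} with $D=1$ and $S_2=\dots=S_k=0$ gives $h(v^*X^2v)\ge0$. Hence $h(v^*X^2v)$ and $\tau_v(\{0\})$ both vanish. The same proposition then gives $h(v^*Xv)\ge0$. Applying this to $-X$ as well, we get $h(v^*Xv)=0$.
\end{proof}

\begin{lem}
\label{lem:two}
For all $d\ge0$ and $Y_1,\dots,Y_d\in V$,
$$
	h\big(v^*X^{a_0}Y_1X^{a_1}\cdots Y_dX^{a_d}v\big)=0\qquad\text{whenever }a_0+\dots+a_d\ge2 .
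$$
\end{lem}

\begin{proof}
Use the data \eqref{triangular} with $z_j=\varepsilon\zeta_j$, where the $\zeta_j$ are fixed and non-real. Since $\tau_v$ has no atom at the origin, dominated convergence gives
$$
	\varepsilon^2\int\frac{d\tau_v(s)}{|\varepsilon\zeta_j-s|^2}\longrightarrow0\qquad(\varepsilon\downarrow0).
$$
That is, $\|R_0\xi_v\|=o(1/\varepsilon)$. By \eqref{J1}, Lemma \ref{lem:bounds} and the bound $\|A(Z)\|\le C/y$ of Proposition \ref{prop:three}, we get $\|L_{v^*,v}(Z)\|=o(\varepsilon^{-3})$.

The corner entry of this matrix is
$$
	L_{v^*,v}(Z)_{0d}=y^d\sum_{a_0,\dots,a_d\ge0}
	h\big(v^*X^{a_0}Y_1\cdots Y_dX^{a_d}v\big)\prod_{j=0}^dz_j^{-a_j-1}.
$$
The terms with $\sum a_j\ge3$ vanish by Proposition \ref{prop:three}. Those with $\sum a_j\le1$ are $O(\varepsilon^{-2})$. Those with $\sum a_j=2$ add up to $\varepsilon^{-3}(\min_j|\im\zeta_j|)^d$ times a polynomial in the $1/\zeta_j$. This polynomial must therefore vanish for all non-real $\zeta_j$. Its coefficients are the remaining cumulants in the statement.
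\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in V$ and a non-degenerate $X$, and choose the basis with $X_1=X$. By density, Lemma \ref{lem:two} holds with any element of $V_\R$ in place of $X$. So $h(v^*wv)=0$ whenever some generator occurs twice in the basic word $w$. In particular $q_2=0$, and Proposition \ref{prop:edge} gives
$$
	q_1(D;S)\ge0\qquad\text{for }D\ge I\text{ and }\|S_j\|\le\gamma\ \ (2\le j\le k).
$$

The one-letter word $X_1$ does not contribute to $q_1$, by Lemma \ref{lem:noatom}. Thus every word that contributes contains some generator $X_j$ with $j\ge2$, and contains it exactly once. The sum of the matrices $q_1(D;I,\pm S_2,\dots,\pm S_k)$ over all choices of signs is therefore zero. As they are all positive semidefinite, each of them is zero.

So $q_1$, viewed as a non-commutative polynomial in $W=D^{-1}$ and $S_2,\dots,S_k$, vanishes on a non-empty open set of Hermitian matrices of each size. It then vanishes on all complex matrices of all sizes, and is the zero polynomial. The basic word $X_1^{a_0}X_{j_1}X_1^{a_1}\cdots X_{j_d}X_1^{a_d}$, with all $j_l\ge2$, corresponds to the monomial
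$$
	W^{a_0+1}S_{j_1}W^{a_1+1}\cdots S_{j_d}W^{a_d+1},
$$
and these monomials are distinct. Hence $h(v^*wv)=0$ for every basic word $w$ containing $X_1$.

By multilinearity, $h(v^*Xu_1\cdots u_rv)=0$ for all $r\ge0$ and $u_1,\dots,u_r\in V$. The non-degenerate elements $X$ span $V$, so $h(v^*wv)=0$ for every non-empty word $w$. Polarisation in $v$ gives $h(uwv)=0$ for all $u,v\in V$. This proves the theorem.
\end{proof}


\section{Optimality and convergence to Gaussian families}
\label{sec:applications}

Neither the conclusion nor the hypothesis of Theorem \ref{thm:main} can be improved.

\begin{rmk}
{\rm Every mean and covariance occurs. Let $h$ be supported on words of length one and two, real on $V_\R$, and such that $h(u^*v)=\xi_u^*\xi_v$ for some linear map $v\mapsto\xi_v$ into a Hilbert space. Let $\nu_j$ be the vacuum distribution of the operators
$$
	\begin{pmatrix}h(v)/j&\xi_{v^*}^*/\sqrt j\\ \xi_v/\sqrt j&0\end{pmatrix},\qquad v\in V .
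$$
On each word, the monotone cumulants of $\nu_j$ are $h/j+O(j^{-2})$. The $j$th convolution power of $\nu_j$ is a state \cite{muraki_01}, and its cumulants tend to $h$. So $h$ is the cumulant functional of a state. This is the usual construction of the monotone Gaussian families.}
\end{rmk}

\begin{rmk}
{\rm The limit in \eqref{decay} cannot be replaced by a small positive number. For $\varepsilon>0$, the vector field $A(z)=-1/(z-\varepsilon)$ maps $\C^+$ into itself. Its time-one map is therefore the reciprocal Cauchy transform of a probability measure. The monotone cumulants of this measure are $h(X)=0$ and $h(X^r)=\varepsilon^{r-2}$ for $r\ge2$.}
\end{rmk}

For classical cumulants, Janson \cite{janson} deduced from the Marcinkiewicz theorem that convergence to the normal law can be checked on cumulants of high order alone. His rescaling argument now applies in monotone probability.

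\begin{cor}
\label{cor:janson}
Let $\mu^{(j)}$, $j\ge1$, be states on $\cP$ with monotone cumulants $h^{(j)}$, and let $N\ge3$. Assume that $h^{(j)}(w)$ converges for every word of length one or two, and that $h^{(j)}(w)\to0$ for every word of length at least $N$. Then $h^{(j)}(w)\to0$ for every word of length at least three, and $\mu^{(j)}$ converges in moments to a monotone Gaussian state.
\end{cor}

\begin{proof}
We may assume $N>3$. Let $s_j$ be the maximum of $|h^{(j)}(w)|^{1/|w|}$ over the basic words with $3\le|w|<N$. Suppose that $s_j\ge c>0$ along a subsequence. The states $w\mapsto s_j^{-|w|}\mu^{(j)}(w)$ have cumulants $s_j^{-|w|}h^{(j)}(w)$. These are bounded on each word and tend to zero for $|w|\ge N$. Their maximal modulus on the basic words with $3\le|w|<N$ equals one.

Along a further subsequence all these cumulants converge, and so do the moments, by \eqref{momcum}. The limit is a state. Its cumulants vanish on words of length at least $N$, but not on all words of length at least three. This contradicts Theorem \ref{thm:main}. Hence $s_j\to0$, and the last assertion follows from \eqref{momcum}.
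\end{proof}

For $k=1$, with means tending to $0$ and variances tending to $1$, the limit is the arcsine law on $[-\sqrt2,\sqrt2]$. It is determined by its moments, so the corresponding probability measures converge weakly.

Theorem \ref{thm:main} and Corollary \ref{cor:janson} extend to infinite families, by restriction to finite subfamilies, and to non-selfadjoint variables together with their adjoints, by passing to real and imaginary parts. Our proof uses scalar-valued states in an essential way, through Proposition \ref{prop:one}. We do not know whether the theorem holds for operator-valued monotone cumulants.


\end{document}
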